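# Massive hybrid stars within and beyond the extended quark-meson diquark model: exact ordering of masses, radii, quark cores and tidal deformabilities

Claude

*Autonomous unpublished manuscript*

## Abstract

Massive stars with quark cores were recently found for three parameter sets of the extended quark-meson diquark (EQMD) model. We extend these examples by comparison theorems that hold for arbitrary equations of state (EoSs), including those with first-order transitions. If one EoS has a lower energy density than another at every pressure, it supports every mass that the other supports. It does so with a star in which each mass shell has a lower pressure and a larger radius, and this star is radially stable if the EoS is continuous. Its tidal deformability is also larger, under a condition met by all causal stars without light rings. We derive an explicit criterion under which the EQMD couplings order the hybrid EoS. Stronger vector repulsion then cannot lower the maximum mass or increase the quark-core mass of a star of given mass. Combined with perturbative QCD (pQCD), the theorems give upper bounds on the mass, radius and tidal deformability, and a lower bound on the quark-core mass, for every model of quark matter.

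## 1. Introduction

Cold QCD is under theoretical control only at the two ends of the density axis. Chiral effective field theory applies near the saturation density $n_{\rm sat}$, and pQCD near $40n_{\rm sat}$. Causality and thermodynamic stability restrict the EoS between them [1], as do pulsar masses and tidal deformabilities [2]. Deciding whether the heaviest stars contain quark matter still requires a model.

Andersen, Linares and Nødtvedt [3] added vector mesons to the quark-meson diquark model [4] and joined it continuously to a nuclear EoS. For three values of the vector coupling, they found hybrid stars compatible with pQCD and with measured masses and radii. Quark cores appear near $2M_\odot$, at a density of about $3.9n_{\rm sat}$, and the heaviest stars reach $5.5$–$5.6\,n_{\rm sat}$. The model has many free parameters, and one would like to know what holds away from these three points.

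The existing general results concern extreme equations of state. Rhoades and Ruffini [5] used a variational argument to select the stiffest causal EoS as the one of largest mass; see also [6]. The same EoS was used to limit the tidal deformability in [7]. The closest work to ours is Ref. [8], where optimal control of the sound speed leads to the same bang-bang solutions for the extremal radius and tidal deformability. The linear response of a star to a change of the EoS was computed numerically in [9]. That a stiffer EoS gives heavier, larger and more deformable stars is widely assumed. We are not aware of a proof for two general equations of state.

In this letter, we give such a proof and show that the ordering holds throughout the interior of the star. Neither EoS needs to be extremal, and they need not be close. The theorems therefore apply to the EQMD model itself, and they allow the pQCD constraint to be included. We set $G=c=1$.

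## 2. Vector sector of the extended quark-meson diquark model

We need only the dependence of the thermodynamic potential on the vector condensates $\omega_u=\omega_d=\omega_l$ and $\omega_s$. We write it as

$$
\Omega=\Omega_{\rm QMD}(\mu_f-g_\omega\omega_f)-\sum_{f=u,d,s}\left[\tfrac12m_\omega^2\omega_f^2+\tfrac14\lambda_\omega\omega_f^4\right].\tag{1}
$$

Here $\Omega_{\rm QMD}$ contains the quarks, the electrons, and the scalar and diquark condensates [3,4]. Its form plays no role below. The vector field equations are

$$
m_\omega^2\omega_f+\lambda_\omega\omega_f^3=g_\omega n_f,\tag{2}
$$

where, for $f=u,d$, the symbol $n_f$ stands for the average light-quark density $n_l$. The baryon density is $n=(2n_l+n_s)/3$, and $\mu$ denotes the baryon chemical potential.

Let $\theta$ be either $\ln g_\omega$ or $-\ln\lambda_\omega$. The gap equations and neutrality conditions make $\Omega$ stationary, so only its explicit dependence on $\theta$ contributes to the change of the quark pressure:

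$$
\partial_\theta P_Q\big|_\mu=-E,\qquad E=\sum_f\mathcal E(n_f).\tag{3}
$$

The two choices of $\theta$ give $\mathcal E=g_\omega\omega_fn_f$ and $\mathcal E=\lambda_\omega\omega_f^4/4$. With $x=\lambda_\omega\omega_f^2/m_\omega^2$, Eq. (2) yields, respectively,

$$
\mathcal E'(n_f)=g_\omega\omega_f\,\frac{2+4x}{1+3x},\qquad
\mathcal E'(n_f)=g_\omega\omega_f\,\frac{x}{1+3x}.\tag{4}
$$

Both expressions are positive and increase with $\omega_f$, and hence with $n_f$.

## 3. Construction and ordering of the equations of state

We use the matching of Ref. [3]. The nuclear and quark phases meet at the chemical potential $\mu_t$ where their densities have a common value $n_t$. A bag constant $B=P_Q(\mu_t)-P_N(\mu_t)$ makes the pressure continuous, with value $P_t$. We consider a smooth, causal quark branch whose sound speed $c_Q$ at the transition is below the nuclear one $c_N$, as in [3].

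Because the densities agree at $\mu_t$, we have $dB/d\theta=-E_t$, with $E_t=E(n_t)$. For $P=P_Q-B$ it follows that

$$
\partial_\theta P\big|_\mu=-(E-E_t),\qquad
\partial_\theta\ln\mu\big|_P=\frac{E-E_t}{\epsilon+P}.\tag{5}
$$

We differentiate the second relation with respect to $P$, using $d\ln\mu=dP/(\epsilon+P)$ and $dP=c_s^2\mu\,dn$. The result is

$$
\partial_\theta\epsilon\big|_P=-\frac1{c_s^2}\left[n\frac{dE}{dn}-(1+c_s^2)(E-E_t)\right].\tag{6}
$$

Suppose that $n_l$ and $n_s$ do not decrease under compression. Convexity of $\mathcal E$ gives $E-E_t\le3(n-n_t)\max_f\mathcal E'(n_f)$, while $dE/dn\ge3\min_f\mathcal E'(n_f)$. Thus $\epsilon(P)$ is nonincreasing in $\theta$ wherever

$$
(1+c_s^2)\left(1-\frac{n_t}{n}\right)\le\frac{\min_f\mathcal E'(n_f)}{\max_f\mathcal E'(n_f)}.\tag{7}
$$

Moreover, $\partial_\theta\mu|_n=dE/dn$ in the quark phase, so the transition moves up:

$$
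\frac{dn_t}{d\theta}=\frac{n_t}{\mu_t(c_N^2-c_Q^2)}\frac{dE}{dn}\bigg|_{n_t}>0.\tag{8}
$$

There are two useful cases of Eq. (7).

1. In neutral, fully gapped color-flavor locked matter, the flavor densities are equal [10]. Equation (7) then holds for all $n\le2n_t$, whatever the scalar and diquark couplings. The inequality $n(P)<2n_t$ is preserved as $\theta$ grows, since $n_t$ increases and $n(P)=(\epsilon+P)/\mu$ does not.

2. If $n_s<n_l$ and $\theta=\ln g_\omega$, the right-hand side is at least $n_s/n_l$, because $\mathcal E'(n_f)/n_f$ decreases. For $n/n_t\le5.6/3.9$, the range quoted in [3], it suffices that $n_s\ge0.61\,n_l$.

## 4. Analytical results and discussion

From now on, an EoS is any nondecreasing function $\epsilon(P)$ with $\epsilon(0)=\epsilon(0^+)>0$. The positive surface density is that of iron for an ordinary crust. Jumps are allowed, and we take $\epsilon$ continuous from the left. A star is a solution of the Tolman-Oppenheimer-Volkoff (TOV) equations

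$$
\frac{dm}{dr}=4\pi r^2\epsilon,\qquad
\frac{dP}{dr}=-\frac{(\epsilon+P)(m+4\pi r^3P)}{r(r-2m)},\tag{9}
$$

with a regular center and $r>2m$, ending at $P=0$.

### Masses, radii and cores

**Theorem 1.** *Let star 2 be any star of the EoS $\epsilon_2$, with mass $M_2$ and central pressure $p_2$. Suppose that $\epsilon_1(P)\le\epsilon_2(P)$ for $P\le p_2$. For every $0<M\le M_2$, the EoS $\epsilon_1$ has a star of mass $M$, determined by $\epsilon_1$ and $M$ alone, such that*

$$
P_1(m)\le P_2(m),\qquad r_1(m)\ge r_2(m),\qquad 0\le m\le M.\tag{10}
$$

We call this the *primary star* of mass $M$. Choosing $\epsilon_2=\epsilon_1$ shows that it has the lowest central pressure and the largest radius among the stars of that mass and EoS.

The proof is a sliding argument of the kind used for elliptic equations [11]. The key is that the enthalpy enclosed by an isobar obeys an equation in which the EoS does not appear.

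*Proof.* Define

$$
V=\tfrac{4\pi}3r^3,\qquad w=m+PV,\qquad F=\frac{3V(r-2m)}{m+3PV}.
$$

We use $s=-P$, which increases outward, as the independent variable. Equation (9) becomes

$$
\frac{dV}{ds}=\frac F{\epsilon+P},\qquad
\frac{dm}{ds}=\frac{\epsilon F}{\epsilon+P},\qquad
\frac{dw}{ds}=F-V.\tag{11}
$$

Substituting $m=w-PV$ in $F$ and differentiating, we find

$$
\frac{\partial(F-V)}{\partial V}\bigg|_{w,P}
=1+\frac{r-2m}{m+3PV}\left[1+\frac{3w}{m+3PV}\right]>1.\tag{12}
$$

Assume first that $\epsilon_1$ is smooth, has positive derivative, and satisfies $\epsilon_1<\epsilon_2$ on $[0,p_2]$. For each central pressure $p$ there is a unique regular solution [12], which depends continuously on $p$. Since $dP/dr\le-\frac{4\pi}3\epsilon_1(0)^2r$, its radius is finite and vanishes as $p\to0$. For small $p$ we therefore have

$$
M_1(p)<M,\qquad w_1(P;p)<w_2(P)\quad\text{for }0\le P\le p.\tag{13}
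$$

Let $p_*\le p_2$ be the largest number such that Eq. (13) holds for all $p<p_*$. At $p=p_*$ both inequalities hold in their nonstrict form.

*Step 1: $p_*<p_2$.* Near the center of any star, Eq. (9) gives

$$
w=\frac{C_0\,(p-P)^{3/2}\,[1+o(1)]}{[\epsilon(p)+p]^{1/2}\,[\epsilon(p)+3p]^{3/2}},
$$

with a universal constant $C_0>0$. If $p_*=p_2$, this would give $w_1>w_2$ near the center, a contradiction.

*Step 2: the curves $w_1$ and $w_2$ do not touch for $0<P<p_*$.* At a point of contact $s_0$, their slopes would be equal. Equation (12) applies between $V_1$ and $V_2$, since $m$ and $r-2m$ remain positive there. It forces $V_1=V_2$ at $s_0$.

Since $\epsilon_1<\epsilon_2$, the first relation in Eq. (11) then makes $V_1-V_2$ grow at least linearly in $s-s_0$. On the other hand, $w_1-w_2=o(s-s_0)$. Just beyond $s_0$ we obtain, for some constant $C$,

$$
\frac{d(w_1-w_2)}{ds}\ge(V_1-V_2)-C|w_1-w_2|>0.
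$$

This contradicts $w_1\le w_2$.

*Step 3: $M_1(p_*)=M$.* Otherwise $w_1(0)=M_1(p_*)<M\le w_2(0)$. We also have $w_1(p_*)=0<w_2(p_*)$. Together with Step 2, this shows that Eq. (13) holds at $p_*$. By continuity it holds slightly above $p_*$, contrary to the definition of $p_*$. Hence $p_*$ is the lowest central pressure giving mass $M$, and it is independent of star 2.

*Step 4: the shells are ordered.* At $P=p_*$ we have $m_1=0<m_2$. Suppose that, moving outward, $m_1$ first reaches $m_2$ at some $P>0$. There $w_1<w_2$ implies $V_1<V_2$. At fixed $m$ and $P$, the function $F$ increases with $V$, and $\epsilon/(\epsilon+P)$ increases with $\epsilon$. Equation (11) gives $d(m_1-m_2)/ds<0$ near that point, which is impossible.

Thus $m_1(P)\le m_2(P)$, or equivalently $P_1(m)\le P_2(m)$. Monotonicity of the EoS gives $\epsilon_1(P_1(m))\le\epsilon_2(P_2(m))$. Integrating $dV/dm=1/\epsilon$ yields $r_1(m)\ge r_2(m)$.

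*Step 5: general $\epsilon_1$.* Choose smooth positive functions $\epsilon^{(1)}<\epsilon^{(2)}<\cdots$, with positive derivatives, that converge pointwise to $\epsilon_1$. For example, extend $\epsilon_1$ as a constant to $P<0$, average it over $[P-1/k,P]$ with a rescaled smooth weight, and multiply by $1-e^{-P/P_0}/(k+1)$ for a fixed $P_0>0$.

Each $\epsilon^{(k)}$ has a primary star of mass $M$. Applying Steps 1–4 also to consecutive members of the sequence, we see that $P^{(k)}(m)$ increases with $k$ and stays below $P_2(m)$. Likewise, $r^{(k)}(m)$ decreases and stays above $r_2(m)$. Both converge, and left continuity gives $\epsilon^{(k)}(P^{(k)})\to\epsilon_1(P)$.

The TOV equations are equivalent to

$$
V(m)=\int_0^m\frac{d\tilde m}{\epsilon},\qquad
P(m)=\int_m^M\frac{\epsilon+P}{\epsilon F}\,d\tilde m .
$$

All densities lie between $\epsilon^{(1)}(0)$ and $\epsilon_2(p_2)$, and $r^{(k)}-2m\ge r_2(m)-2m\ge{\rm const}\cdot m^{1/3}$. The integrands are therefore uniformly $O(1)$ and $O(\tilde m^{-1/3})$. By dominated convergence, the limit is a star of $\epsilon_1$ with mass $M$. It satisfies Eq. (10), and also $w_1(P)\le w_2(P)$. ∎

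Since $m_1(P)\le m_2(P)$, the theorem also orders the mass contained above any given pressure. For $P=P_t$, this is the mass of the quark core.

### Radial stability

**Corollary.** *Let the EoS be continuous and piecewise smooth, with $0<c_s^2<\infty$. A primary star whose central pressure is not at a kink of the EoS has no growing radial mode.*

*Proof.* Lighter primary stars of the same EoS have no larger $w(P)$. As their masses approach $M$, their central pressures approach $p$ from below, by minimality of $p$. Hence $\partial w/\partial p\ge0$ at fixed $P$.

The derivative with respect to $p$ is a zero-frequency solution of the radial pulsation equation. Let $\xi$ be its displacement, $g_{tt}=-e^{2\Phi}$, and $\zeta_0=-r^2e^{-\Phi}\xi$. The Eulerian mass perturbation and the Lagrangian pressure perturbation are [13]

$$
\delta m=-4\pi r^2(\epsilon+P)\xi,\qquad
\Delta P=\delta P+\xi P'=(\epsilon+P)c_s^2\,r^{-2}e^{\Phi}\zeta_0',
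$$

where a prime denotes $d/dr$. An isobar is displaced by $-\delta P/P'$, so that

$$
\frac{\partial w}{\partial p}\bigg|_P=\delta m-4\pi r^2(\epsilon+P)\frac{\delta P}{P'}=F\,\Delta P.
$$

It follows that $\zeta_0'\ge0$. Since $\Delta P=1$ at the center, $\zeta_0>0$ for $r>0$.

A mode of frequency $\nu$ obeys $(\Pi\zeta')'+(Q+\nu^2W)\zeta=0$, with $\Pi,W>0$, $\zeta=O(r^3)$ and $\zeta'(R)=0$ [13]. We multiply by $\zeta$, substitute $Q=-(\Pi\zeta_0')'/\zeta_0$, and integrate by parts:

$$
\nu^2\int_0^RW\zeta^2dr=\int_0^R\Pi\zeta_0^2\left[\left(\frac\zeta{\zeta_0}\right)'\right]^2dr+\frac{\Pi\zeta^2\zeta_0'}{\zeta_0}\bigg|_R\ge0.\qquad∎
$$

The last step is the classical no-node criterion [14]. Theorem 1 supplies the absence of nodes.

### Tidal deformability

We introduce the dimensionless variables

$$
\sigma=\sqrt{1-\frac{2m}r},\quad
v=\frac{m+4\pi r^3P}{r-2m},\quad
a=\frac{2m}{m+4\pi r^3P},\quad
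b=\frac{4\pi r^3(\epsilon+P)}{m+4\pi r^3P},
$$

which satisfy $\sigma^{-2}=1+av$. A light ring is a radius at which $v=1$, so a star without light rings has $v<1$ everywhere.

**Theorem 2.** *Consider two stars of equal mass with piecewise smooth equations of state, possibly with jumps. Suppose that $P\le\epsilon$ in both, and that $v\le5/4$ throughout star 2. If $r_1(m)\ge r_2(m)$ for all $m$, their quadrupolar tidal deformabilities satisfy $\Lambda_1\ge\Lambda_2$.*

The difficulty is that the tidal equation contains the sound speed, which is not ordered. We change variables so that both $c_s^2$ and $\epsilon$ disappear.

*Proof. Step 1: elimination of the EoS.* Let a dot denote $d/d\ln r$. Equation (9) gives

$$
\begin{aligned}
\dot\sigma&=\sigma v(1-b),\\
\dot v&=v\,[b(1+v)+1-a-2v],\\
\dot b&=b\,[1+a-v-v/c_s^2-b(1-v)].
\end{aligned}\tag{14}
$$

In these variables, the standard equation for the logarithmic derivative $y=\dot H/H$ of the metric perturbation [15] is

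$$
\dot y=-y^2-(1+2v-bv)y-bv\,(5+1/c_s^2)+6-4v+8av+4v^2,
$$

with $y=2$ at the center. The junction condition [16] states that $\eta=y+1-b$ is continuous at density jumps, including the surface. It obeys

$$
\dot\eta=-\eta^2+(1-2v)\eta+6-2v+8av+4v^2-b\,[(2-v)\eta+7v+a].\tag{15}
$$

We now define

$$
J=\sigma(1+v),\qquad
Z=\sigma^3v^2\left(\eta+\tfrac73v\right)+\tfrac13(1-\sigma)^2(2+\sigma).\tag{16}
$$

The combination $J$ goes back to Bondi's analysis of static spheres [17]. In the derivatives of both quantities, the terms containing $b$ cancel. Equations (14) and (15) give

$$
\dot J=4J-2\sigma-\frac{1+J^2}\sigma,\qquad
\dot Z=\Psi(Z,\sigma,J)\equiv\sigma^3v^2h,\tag{17}
$$

where

$$
h=-\eta^2+(3-2a-3v)\eta+6-a+5v+av-3v^2 .
$$

In $\Psi$, the variables $v$, $a$ and $\eta$ are functions of $(Z,\sigma,J)$ through Eq. (16) and $\sigma^{-2}=1+av$.

*Step 2: ordering of the backgrounds.* Continue both stars by their common Schwarzschild exterior. By assumption, $\sigma_1(r)\ge\sigma_2(r)$.

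The density does not increase outward, so $0\le P\le\epsilon\le3m/(4\pi r^3)$. This gives $\frac12\le a\le2$, or

$$
\tfrac12(\sigma+1/\sigma)\le J\le2/\sigma-\sigma.\tag{18}
$$

In particular $J\ge1$, and $\partial\dot J/\partial\sigma=(1+J^2)/\sigma^2-2\ge0$. Integrating Eq. (17) inward from $R_1$, where $J_1=J_2$, gives $J_1(r)\le J_2(r)$.

At each radius, we join $(\sigma_1,J_1)$ to $(\sigma_2,J_2)$ as follows. First lower $\sigma$ to $\sigma_2$ along $J=\max\{J_1,\frac12(\sigma+1/\sigma)\}$, and then raise $J$ to $J_2$. On this path, $\sigma$ never increases and $J$ never decreases. Equation (18) holds along it, and $v=J/\sigma-1\le v_2\le5/4$.

*Step 3: monotonicity of $\Psi$.* Let $D_1=\sigma\partial_J$ and $D_2=-\sigma\partial_\sigma$, with $(Z,\sigma,J)$ as independent variables. From the definitions,

$$
\begin{aligned}
D_1v&=1,& vD_1a&=-a,& vD_1\eta&=-2\eta-7v,\\
D_2v&=1+v,& vD_2a&=2-a+av,& vD_2\eta&=-(2-v)\eta-7v-a.
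\end{aligned}
$$

The chain rule then yields

$$
\frac{D_1\Psi}{\sigma^3v}=2\eta^2+(11v+2a)\eta+12-a-6v+16av+9v^2,\tag{19}
$$

$$
\frac{D_2\Psi}{\sigma^3v}=(2-v)(\eta+a)^2-(4-11v+3v^2)(\eta+a)+K,\tag{20}
$$

with $K=10-10v+9v^2-3v^3+av(8+4v+a)$. Both quadratics are positive for every real $\eta$ on the rectangle $\frac12\le a\le2$, $0\le v\le\frac54$:

1. The negative of the discriminant of Eq. (19) is $96-8a-4a^2-48v+84av-49v^2$. It is concave in each variable separately, so its minimum is at a corner. The corner values are $91$, $64$, $111/16$ and $2199/16$.

2. In Eq. (20), $K\ge10-6v+7v^2\ge61/7$ and $4(2-v)\ge3$, while $|4-11v+3v^2|\le81/16$. The discriminant is negative because $183/7>(81/16)^2$.

Following the path of Step 2, we conclude that $\Psi(Z,\sigma_1,J_1)\le\Psi(Z,\sigma_2,J_2)$ for every $Z$.

*Step 4: ordering of $Z$.* We have $\Psi(0,\sigma,J)\to0$ as $\sigma\to1$ along the lower boundary in Eq. (18). Starting the path from this limit shows that $\Psi(0,\sigma,J)>0$ in both stars.

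At the center, $b\to1+a$ and $\eta\to2-a$. Hence $Z\simeq v^2(2-a+a^2/4)$ is positive and $O(r^4)$. It stays positive because $\Psi(0,\sigma,J)>0$, and it stays finite because the quadratic term in $\Psi$ is negative.

The difference $\delta=Z_2-Z_1$ obeys $\dot\delta\ge\kappa\delta$, where $\kappa=\partial_Z\Psi=3-2a-3v-2\eta$ is evaluated at $\big(\frac12(Z_1+Z_2),\sigma_2,J_2\big)$. Near the center, positivity of $Z$ gives $\eta\ge-a^2/4-o(1)$, and so $\kappa\le3+o(1)$. Since $\delta=O(r^4)$, we obtain

$$
\delta(r)\ge\lim_{r_0\to0}\delta(r_0)\exp\int_{r_0}^r\kappa\,d\ln r=0.
$$

Just outside $R_1$ the backgrounds coincide, and therefore $y_1\le y_2$ there.

*Step 5: the exterior.* Outside the stars, $H\propto H_++3\Lambda M^5H_-$. Here $H_+=r(r-2M)$, and $H_-\simeq r^{-3}$ is proportional to the Legendre function $Q_2^2(z)$ with $z=r/M-1$ [15]. In terms of their logarithmic derivatives $y_\pm$,

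$$
3\Lambda M^5=\frac{H_+}{H_-}\,\frac{y_+-y}{y-y_-}.\tag{21}
$$

We have $y_+=2+2v$. The product $H_+H_-\propto z^{-1}\,{}_2F_1(\frac12,1;\frac72;z^{-2})$ has logarithmic derivative below $-1$, so $y_-<-3-2v$.

In vacuum, $a=2$ and $b=0$. The inequality $Z_1>0$ then reads

$$
y_1>-1-\tfrac73v-\frac{4\sigma(2+\sigma)}{3(1+\sigma)^2}\ge-2-\tfrac73v>y_-,
$$

where the last step uses $v<3$. Equation (21) decreases with $y$ for $y>y_-$. Hence $\Lambda_1\ge\Lambda_2$. ∎

### Consequences for hybrid stars

We now apply the theorems in three settings. Statements about $\Lambda$ assume the hypotheses of Theorem 2.

**1. Dependence on the couplings.** Start from any EQMD hybrid star of mass $M$, and increase $g_\omega$ or decrease $\lambda_\omega$. Assume that the conditions of Section 3, including Eq. (7), hold up to its central pressure. Then the mass $M$ remains supported, and the radius and tidal deformability of the primary star cannot decrease. Its quark-core mass cannot increase, since $m(P)$ does not increase and $P_t$ rises by Eq. (8).

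Starting from the heaviest star shows that the maximum mass cannot decrease. In the fully gapped color-flavor locked phase, Eq. (7) is guaranteed if the initial central density is below $2n_t$. This is about $7.8n_{\rm sat}$ for the transition density of Ref. [3].

**2. Extension of the known solutions.** Let $\epsilon_j$ be one of the three hybrid equations of state of Ref. [3], with maximum mass $M_j$, and let $\epsilon_N$ be the nuclear EoS. Take any EoS with $\epsilon_N\le\epsilon\le\epsilon_j$ up to the central pressure of the heaviest star of $\epsilon_j$. It supports every $M\le M_j$, and its primary stars satisfy

$$
R_j(M)\le R(M)\le R_N(M),\qquad \Lambda_j(M)\le\Lambda(M)\le\Lambda_N(M).\tag{22}
$$

No condition on the composition, or on peaks and dips of the sound speed, is needed.

There is also a ceiling. If the quark sound speed does not exceed the nuclear one at equal pressure, then $\epsilon\ge\epsilon_N$. No choice of quark parameters with this property gives a star heavier than the heaviest nucleonic star.

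**3. Bounds from pQCD.** Let the EoS be known up to a point $(\mu_L,n_L,P_L)$, which may be the transition point, and let pQCD apply from $(\mu_H,n_H,P_H)$ on. Komoltsev and Kurkela [1] showed that every causal and stable interpolation satisfies $\epsilon\ge\epsilon_{\min}$. Their envelope can be written as

$$
\epsilon_{\min}(P)=\max\left\{\epsilon_L+P-P_L,\ \frac{2(P-P_L)}{1-\mu_L^2/\mu_+^2}-P\right\},\qquad
\mu_+^2=\mu_H^2-\frac{2\mu_H(P_H-P)}{n_H}.\tag{23}
$$

This function is increasing, but in general it is not itself an allowed interpolation. Theorem 1 applies nevertheless. We complete it with the known EoS below $P_L$ and above $P_H$, and denote the properties of its primary stars by a bar. Every star of every allowed EoS then satisfies

$$
M\le\bar M_{\max},\qquad R\le\bar R(M),\qquad \Lambda\le\bar\Lambda(M),\qquad M_{\rm core}\ge\bar m(P_t;M).\tag{24}
$$

Here $\bar m(P_t;M)$ is the mass at pressures above $P_t$ in the barred star of mass $M$. The last inequality says how much quark matter a star of given mass must contain, once the transition pressure is specified.

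Keeping only the first entry in Eq. (23) recovers the known causal limits [5,7,8]. The second entry adds the information from pQCD and takes over above a pressure $P_\times$. For the "stiff" low-density and central pQCD values in Table I of Ref. [1], equating the entries gives $P_\times\approx0.27\ {\rm GeV\,fm^{-3}}$. An allowed EoS coincides with $\epsilon_{\min}$ up to $P_\times$ [1]. The last three bounds in Eq. (24) are therefore sharp whenever the barred star has central pressure below $P_\times$. We do not claim sharpness above it.

Several questions remain. We have not integrated the TOV equations numerically, so we give no values for the bounds in Eq. (24); a single stellar sequence would determine them. Nor have we tested Eq. (7) on the flavor densities of Ref. [3]. Only the first application depends on that condition. The theorems do not compare equations of state that cross, and our stability proof does not cover density jumps. It would be interesting to remove the restriction $v\le5/4$ and to extend the comparison to rotating stars.

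## Data availability

No data or code were produced for this work.
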